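\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\mH}{\mathbb{H}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\frp}{\mathcal{F}^{\mathrm{prop}}}
\newcommand{\cob}{\Omega^{\mathrm{fr}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the classification of proper Fredholm maps]
{A short proof of the homotopy classification of proper Fredholm maps
into a Hilbert space}
\author{Claude}
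\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Abbondandolo and Rot that proper
Fredholm maps from a Hilbert manifold to its model space are classified, up to
proper Fredholm homotopy, by framed cobordism. One construction produces both
the maps and the homotopies: linear local models are glued by a partition of
unity, the unwanted zeros are deleted by an explicit formula, and the result is
made proper by multiplication with a positive function. Bessaga's
diffeomorphism, open embeddings into the model space and tubular neighborhoods
are not needed.
\end{abstract}

\maketitle

\section*{Introduction}

Elworthy and Tromba \cite{et70} showed that Pontryagin's correspondence between
maps and framed submanifolds has an analogue for proper Fredholm maps into an
infinite dimensional Banach space. For Hilbert manifolds, Abbondandolo and Rot
\cite{ar20} found a version of this correspondence which requires no Fredholm
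structure on the domain. Their theorem is the starting point of the
computations in \cite{ar20b} and \cite{rt23}, which quote it from \cite{ar20}.
The aim of this paper is to prove it in a simpler way.

Let us recall the statement. Let $M$ be a manifold modeled on the separable
infinite dimensional real Hilbert space $\mH$, with a fixed trivialization of
$TM$, and let $\Phi_n(\mH)$ be the space of Fredholm operators of index $n$ on
$\mH$. An $n$-dimensional framed submanifold $(X,A)$ of $M$ consists of a
compact $n$-dimensional submanifold $X$ and a continuous map
$A:M\to\Phi_n(\mH)$ which is smooth on $X$ and has kernel $T_xX$ at each
$x\in X$. A proper Fredholm map $f:M\to\mH$ of index $n$ and a regular value
$y$ determine such a pair, the Pontryagin manifold $(f^{-1}(y),df)$. We write
$\cob_n(M)$ for the set of framed cobordism classes, whose definition is
recalled in Section~\ref{sec:invariance}, and $\frp_n[M,\mH]$ for the set of
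proper Fredholm homotopy classes of proper Fredholm maps of index $n$.

\begin{maintheorem}[{\cite[Theorem 2]{ar20}}]
\label{main}
For every Hilbert manifold $M$ and every $n\in\mZ$, the rule
$f\mapsto(f^{-1}(y),df)$, where $y$ is any regular value of $f$, induces a well
defined bijection
\[
\frp_n[M,\mH]\longrightarrow\cob_n(M).
\]
In particular, two proper Fredholm maps $M\to\mH$ are proper Fredholm homotopic
exactly when they have framed cobordant Pontryagin manifolds.
\end{maintheorem}

The proof in \cite{ar20} rests on two extension theorems. The first one, for
Fredholm maps, is proved with the help of the open embedding theorem of Eells
and Elworthy \cite{ee70} and of estimates on a star-refinement, and is applied
together with Dugundji's extension theorem. The second one, for proper Fredholm
maps, follows \cite[Lemma 4.2]{et70}. It uses Bessaga's diffeomorphism
$\mH\cong\mH\setminus\{0\}$ from \cite{bes66} to replace the target by a sphere
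and to exchange the inside of this sphere with its outside. A framed
submanifold, or a framed cobordism, is then realized by extending a map from a
tubular neighborhood. The homotopy obtained from a cobordism need not have the
given maps as its ends, and a further argument, which applies the second
extension theorem twice more, corrects this \cite[Proposition 6.1]{ar20}.

We now describe our approach, for a framed submanifold $(X,A)$. It has three
steps.

\emph{Gluing.} In a suitable chart centered at $p\in M$, the linear map $A(p)$
vanishes on $X$. A partition of unity glues these maps to a Fredholm map
$f:M\to\mH$ whose zero set is the disjoint union of $X$ and a closed set $Y$.

\emph{Deleting zeros.} Let $(e_j)_{j\geq1}$ be an orthonormal basis of $\mH$,
let $T$ be the compact shift $Te_j=e_{j+1}/j$, and let $\mu:M\to[0,1]$ be $0$
near $X$ and $1$ on $Y$. The map
\[
g=f+\mu\,\frac{w}{\|w\|},\qquad\text{where}\quad
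w=(\mu^2-\|f\|^2)\,e_1+Tf,
\]
is Fredholm and its zero set is $X$. The point is that $g=0$ forces
$\|f\|=\mu$, so that $f$ is a multiple of $Tf$ and must vanish.

\emph{Rescaling.} If $\sigma\geq0$ vanishes near $X$ and grows suitably, then
$(1+\sigma/\|g\|)\,g$ is proper.

These steps can be performed on $[0,1]\times M$ without changing anything near
the boundary. They then turn a framed cobordism directly into a proper Fredholm
homotopy with the prescribed ends. Thus surjectivity and injectivity in
Theorem~\ref{main} come from a single statement,
Proposition~\ref{prop:realize}. Besides differential calculus and point-set
topology, the proof uses only the three standard facts listed in
Section~\ref{sec:setup}. It relies on no result of \cite{et70} or \cite{ar20}.

Several of the ideas have earlier sources. That the derivatives of a partition
of unity contribute only operators of finite rank is also the basis of
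\cite[Appendix A]{ar20}. Properness is obtained by rescaling, for maps into the
unit sphere, in \cite[Lemma B.4]{ar20}, as part of the argument taken from
\cite{et70}; we observe that the passage to the sphere can be avoided. The
formula for $w$ is modeled on Kakutani's fixed point free map of the unit ball
\cite{kak43}, which adds to a shift a term measuring the defect of the norm. We
make the shift compact and then normalize, so that the differential becomes
compact. A weaker, incomplete norm such as $\|Tv\|$ is also the main device of
\cite{bes66}. Finally, Section~\ref{sec:invariance} is the classical argument,
as in \cite[\S7]{mil65} and \cite[Section 4]{ar20}.

\section{Setup and standard facts}
\label{sec:setup}

Hilbert manifolds are smooth, Hausdorff, paracompact, modeled on $\mH$, and
have at most countably many components. They are therefore metrizable and
second countable. The countability condition is tacit in \cite{ar20}, and
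Theorem~\ref{main} is false without it, see Appendix~\ref{app:hyp}. We fix a
Hilbert manifold $M$ and a smooth trivialization of $TM$. The latter exists by
Kuiper's theorem that $GL(\mH)$ is contractible \cite{kui65}, which enters only
in this way, to formulate Theorem~\ref{main}.

In order to treat maps and homotopies together, we let $(P,\mE)$ stand for
either
\[
(M,\mH)\qquad\text{or}\qquad([0,1]\times M,\ \mR\times\mH).
\]
The boundary $\partial P$ is empty in the first case and is $\{0,1\}\times M$
in the second. All tangent spaces of $P$ are identified with $\mE$, so the
differential of a smooth map $f:P\to\mH$ is a map $df$ from $P$ to the space
$L(\mE,\mH)$ of bounded operators. We call $f$ \emph{Fredholm of index $m$} if
$df$ takes its values in the set $\Phi_m(\mE,\mH)$ of Fredholm operators of
index $m$, and \emph{proper} if compact sets have compact preimages. A
\emph{proper Fredholm homotopy} from $f_0$ to $f_1$ is a proper Fredholm map
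$h:[0,1]\times M\to\mH$ with $h(i,\cdot)=f_i$ for $i=0,1$. The words ``near
$C$'' mean ``on some neighborhood of $C$''.

We shall use the following facts.
\begin{enumerate}
\item[(F1)] The surjective operators form an open subset of $L(\mE,\mH)$. The
set $\Phi_m(\mE,\mH)$ is open, and is stable under the addition of compact
operators.
\item[(F2)] For every countable open cover $\{U_j\}$ of $P$ there is a smooth
partition of unity $\{\phi_j\}$ whose supports are locally finite and satisfy
$\supp\phi_j\subset U_j$, see \cite[Chapter II, \S3]{lan99}.
\item[(F3)] Let $f$ be a smooth Fredholm map from a Hilbert manifold without
boundary to $\mH$. Then each point has a neighborhood on which $f$ is proper,
and the regular values of $f$ are dense in $\mH$, see \cite{sma65}.
\end{enumerate}

Properness passes to closed subsets and to finite unions of closed sets. In
particular, the neighborhood in (F3) may be taken closed and as small as we
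wish. A proper continuous map into $\mH$ is closed. Since critical points form
a closed set by (F1), the regular values of a proper Fredholm map $M\to\mH$
form an open set.

\begin{lemma}
\label{lem:shift}
Let $h$ be a proper Fredholm homotopy, and let $\omega:[0,1]\to[0,1]$ and
$\gamma:[0,1]\to\mH$ be smooth. Then $(t,x)\mapsto h(\omega(t),x)-\gamma(t)$ is
a proper Fredholm homotopy.
\end{lemma}

\begin{proof}
An operator on $\mR\times\mH$ is Fredholm of index $n+1$ exactly when its
restriction to $\{0\}\times\mH$ is Fredholm of index $n$. Hence the new map is
Fredholm. Its preimage of a compact set $K$ is a closed subset of
$[0,1]\times K'$, where $K'$ is the projection to $M$ of the compact set
$h^{-1}(K+\gamma([0,1]))$.
\end{proof}

In particular, homotopies can be made independent of $t$ near $t=0$ and $t=1$,
and then concatenated.

\section{Making a Fredholm map proper}
\label{sec:proper}

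The next theorem contains the second and third steps described in the
Introduction. We prove it in Appendix~\ref{app:proof}, directly from
(F1)--(F3).

\begin{theorem}
\label{thm:proper}
Let $f:P\to\mH$ be a Fredholm map of index $m$, and let $C\subset P$ be a
closed set containing $\partial P$. Assume that:
\begin{enumerate}[(i)]
\item the set $f^{-1}(0)\setminus C$ is closed;
\item $f$ is proper on some closed neighborhood of $C$.
\end{enumerate}
Then there is a proper Fredholm map $F:P\to\mH$ of index $m$ such that:
\begin{enumerate}[(a)]
\item $F=f$ near $C$;
\item $F^{-1}(0)=f^{-1}(0)\cap C$;
\item for some smooth function $\lambda:P\to[1,\infty)$, the operator
$dF(p)-\lambda(p)\,df(p)$ is compact for all $p\in P$.
\end{enumerate}
\end{theorem}

\begin{remark}
The lemma of Elworthy and Tromba, in the form given in \cite[Lemma B.5]{ar20},
is a special case. There $U\subset M$ is open, $f$ is proper on a closed
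neighborhood of $C=\overline U$ and, after a translation,
$0\notin f(\partial U)$. Then $f^{-1}(0)\setminus C=f^{-1}(0)\setminus U$ is
closed, so Theorem~\ref{thm:proper} applies. By (a) and (c), the segment from
$f$ to $F$ is a Fredholm homotopy relative to $U$. By (b), the closed set
$F(M\setminus U)$ misses $0$, and hence a neighborhood of $0$.
\end{remark}

\section{Homotopic maps have cobordant Pontryagin manifolds}
\label{sec:invariance}

The following definitions are those of \cite{ar20}. The empty set counts as a
submanifold of every dimension $n\in\mZ$.

\begin{definition}
An $n$-dimensional \emph{framed submanifold} $(X,A)$ of $M$ consists of a
compact $n$-dimensional submanifold $X\subset M$ without boundary and a
continuous map $A:M\to\Phi_n(\mH)$, smooth on $X$, such that $A(x)$ is onto
with kernel $T_xX$ for all $x\in X$.
\end{definition}

\begin{definition}
\label{def:cob}
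A \emph{framed cobordism} $(W,B)$ between $n$-dimensional framed submanifolds
$(X_0,A_0)$ and $(X_1,A_1)$ consists of a compact $(n+1)$-dimensional
submanifold $W\subset[0,1]\times M$ with $\partial W\subset\{0,1\}\times M$ and
a continuous map $B:[0,1]\times M\to\Phi_{n+1}(\mR\times\mH,\mH)$, smooth on
$W$, subject to two conditions. First, $B(p)$ is onto with kernel $T_pW$ for
all $p\in W$. Second, for some $\epsilon\in(0,1/2)$ the intervals
$I_0=[0,\epsilon)$ and $I_1=(1-\epsilon,1]$ satisfy
\[
W\cap(I_i\times M)=I_i\times X_i,\qquad
B(t,x)(\tau,u)=A_i(x)u\quad\text{for }(t,x)\in I_i\times M,\quad i=0,1.
\]
\end{definition}

Products, reversal and concatenation show that being framed cobordant is an
equivalence relation, and $\cob_n(M)$ is the set of its classes.

\begin{proposition}
\label{prop:invariance}
Let $f_0,f_1:M\to\mH$ be proper Fredholm homotopic, and let $y_i$ be a regular
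value of $f_i$. Then $(f_0^{-1}(y_0),df_0)$ and $(f_1^{-1}(y_1),df_1)$ are
framed cobordant.
\end{proposition}

\begin{proof}
Let $h$ be the homotopy. By Lemma~\ref{lem:shift} we may subtract the path
$(1-t)y_0+ty_1$ from $h$ and then reparametrize. So we can assume that
$y_0=y_1=0$, that $h(t,\cdot)=f_0$ for $t\leq1/3$, and that $h(t,\cdot)=f_1$
for $t\geq2/3$.

Let $O$ be an open ball centered at $0$ and consisting of regular values of
both $f_0$ and $f_1$. By (F3), it contains a regular value $y$ of
$h|_{(0,1)\times M}$. Choose a smooth function $\beta:[0,1]\to[0,1]$ which
vanishes near $\{0,1\}$ and equals $1$ on $[1/4,3/4]$, and consider the proper
Fredholm homotopy
\[
\tilde h(t,x):=h(t,x)-\beta(t)y.
\]
Let $(t,x)$ be a zero of $\tilde h$. If $1/3\leq t\leq2/3$, then $h(t,x)=y$ and
$d\tilde h(t,x)=dh(t,x)$ is onto. Otherwise, the partial differential of
$\tilde h$ with respect to $x$ is $df_i(x)$ for $i=0$ or $i=1$, and it is onto
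because $f_i(x)=\beta(t)y\in O$. Hence $0$ is a regular value of $\tilde h$.
Since $\tilde h(t,\cdot)=f_i$ for $t$ near $i$, the pair
$(\tilde h^{-1}(0),d\tilde h)$ is a framed cobordism with the desired ends.
\end{proof}

\section{Framed submanifolds and framed cobordisms are zero sets of proper
Fredholm maps}

\begin{proposition}
\label{prop:realize}
Let $(Z,A)$, with $Z$ of dimension $m\in\mZ$, be either
\begin{enumerate}[(1)]
\item a framed submanifold of $P=M$, or
\item a framed cobordism in $P=[0,1]\times M$ between $(f_0^{-1}(0),df_0)$ and
$(f_1^{-1}(0),df_1)$, where $f_0,f_1:M\to\mH$ are proper Fredholm maps having
$0$ as a regular value.
\end{enumerate}
Then there is a proper Fredholm map $F:P\to\mH$ with $F^{-1}(0)=Z$, which in
case {\rm(2)} is a homotopy from $f_0$ to $f_1$, and which has the following
property:
\begin{itemize}
\item[$(*)$] For all $s\in[0,1]$ and $p\in P$, the operator
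$(1-s)A(p)+s\,dF(p)$ is Fredholm of index $m$. If $p\in Z$, it is onto with
kernel $T_pZ$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $A(Z)$ is a compact set of surjective operators, by (F1) there is
$\eta>0$ such that every operator within distance $\eta$ of an element of
$A(Z)$ is onto. The function
\[
\delta(p):=\min\bigl\{\eta,\
\dist\bigl(A(p),\,L(\mE,\mH)\setminus\Phi_m(\mE,\mH)\bigr)\bigr\}
\]
is continuous and positive on $P$. By a \emph{local model} we mean a smooth map
$g:U\to\mH$ on an open set $U\subset P$ such that
\[
g=0\ \text{ on }Z\cap U,\qquad\|dg-A\|<\delta\ \text{ on }U.
\]

\medskip
\noindent\emph{Step 1: Local models exist.}
Let $p\in P\setminus\partial P$. Choose a chart $\kappa:U\to\mE$ with
$p\in U\subset P\setminus\partial P$ and $\kappa(p)=0$. If $p\notin Z$, take
$U$ disjoint from $Z$. If $p\in Z$, take a submanifold chart, which sends
$Z\cap U$ into an $m$-dimensional linear subspace. After composing $\kappa$
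with a linear isomorphism, we can assume that $d\kappa(p)$ is the identity. For
$p\in Z$, the linear subspace is then $T_pZ=\ker A(p)$. In either case
$g:=A(p)\circ\kappa$ vanishes on $Z\cap U$ and satisfies $dg(p)=A(p)$. By
continuity, $g$ becomes a local model after shrinking $U$.

We can thus cover $P\setminus\partial P$ by the domains
$U_j\subset P\setminus\partial P$ of countably many local models $g_j$,
$j\geq1$. In case (1), we put $U_0:=\emptyset$. In case (2), we put
\[
U_0:=(I_0\cup I_1)\times M,\qquad g_0(t,x):=f_i(x)\quad\text{for }t\in I_i,
\]
with $I_0$ and $I_1$ as in Definition~\ref{def:cob}. Then $dg_0=A$ on $U_0$ and
$g_0^{-1}(0)=Z\cap U_0$, so $g_0$ is a local model too.

\medskip
\noindent\emph{Step 2: Gluing.}
Let $\{\phi_j\}_{j\geq0}$ be a partition of unity as in (F2) for the cover
$\{U_j\}_{j\geq0}$, and set
\[
f:=\sum_{j\geq0}\phi_j\,g_j:P\to\mH .
\]
This map vanishes on $Z$, and by local finiteness it equals $g_0$ near
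$\partial P$. Its differential is
\[
df=A+D+R,\qquad D:=\sum_j\phi_j\,(dg_j-A),\qquad R:=\sum_j g_j\,d\phi_j .
\]
Here $\|D\|<\delta$, each $R(p)$ has finite rank, and $R=0$ on $Z$. For
$s\in[0,1]$, the operator
\[
(1-s)A(p)+s\,df(p)=\bigl(A(p)+sD(p)\bigr)+sR(p)
\]
is therefore Fredholm of index $m$. If $p\in Z$, it is onto by the choice of
$\eta$, so its kernel has dimension $m$. This kernel contains $T_pZ$, on which
both $A(p)$ and $df(p)$ vanish, and hence equals $T_pZ$. We have shown that $f$
satisfies $(*)$. In particular, $f$ is Fredholm of index $m$.

\medskip
\noindent\emph{Step 3: Application of Theorem~\ref{thm:proper} with
$C:=Z\cup\partial P$.}
At a point $p\in Z\setminus\partial P$ the operator $df(p)$ is onto, so near
$p$ the set $f^{-1}(0)$ is an $m$-dimensional submanifold. It contains the
$m$-dimensional submanifold $Z$, so the two coincide near $p$ by the inverse
function theorem. They also coincide near $\partial P$, where $f=g_0$. Hence
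$C$ has an open neighborhood $N$ with $f^{-1}(0)\cap N=Z$. It follows that
$f^{-1}(0)\cap C=Z$ and that $f^{-1}(0)\setminus C=f^{-1}(0)\setminus N$ is
closed. This is assumption (i).

In case (2), the properness of $f_0$ and $f_1$ implies that $g_0$ is proper on
$([0,\epsilon/2]\cup[1-\epsilon/2,1])\times M$. So $f$ is proper on a closed
neighborhood $N_0$ of $\partial P$. In case (1), let $N_0:=\emptyset$. By (F3),
the compact set $Z\setminus\operatorname{int}N_0$ is covered by the interiors
of finitely many closed sets on which $f$ is proper. Their union with $N_0$ is
a neighborhood of $C$ as required in (ii).

Let $F$ be the proper Fredholm map given by Theorem~\ref{thm:proper}. By (b),
its zero set is $Z$. By (a), it has the required values on $\partial P$ and
satisfies $dF=df$ on $Z$, which gives the second half of $(*)$. By (c), the
operator $(1-s)A(p)+s\,dF(p)$ is a compact perturbation of
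$(1-s)A(p)+s\lambda(p)\,df(p)$. The latter is a positive multiple of a convex
combination of $A(p)$ and $df(p)$, so it is Fredholm of index $m$ by Step 2.
This gives the first half of $(*)$.
\end{proof}

\section{The classification theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
The map is well defined by Proposition~\ref{prop:invariance}. Its independence
of the regular value is the case $f_0=f_1$.

To prove surjectivity, let $(X,A)$ be an $n$-dimensional framed submanifold,
and let $F$ be given by case (1) of Proposition~\ref{prop:realize}. Then
$F^{-1}(0)=X$, and $(*)$ with $s=1$ shows that $F$ has index $n$ and that $0$
is a regular value. Let $\omega:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$
and to $1$ near $1$. By $(*)$, the formulas
\[
W:=[0,1]\times X,\qquad
B(t,x)(\tau,u):=(1-\omega(t))\,A(x)u+\omega(t)\,dF(x)u
\]
define a framed cobordism from $(X,A)$ to $(F^{-1}(0),dF)$.

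To prove injectivity, assume that the Pontryagin manifolds of $f_0$ at $y_0$
and of $f_1$ at $y_1$ are framed cobordant. They are also the Pontryagin
manifolds of $f_0-y_0$ and $f_1-y_1$ at $0$. Case (2) of
Proposition~\ref{prop:realize} gives a proper Fredholm homotopy $F$ between
these two maps. By Lemma~\ref{lem:shift}, $F(t,x)+(1-t)y_0+ty_1$ is a proper
Fredholm homotopy from $f_0$ to $f_1$.
\end{proof}

\begin{corollary}[{\cite[Theorem 3]{ar20}}]
For $n<0$, taking differentials gives a bijection from $\frp_n[M,\mH]$ to the
set $[M,\Phi_n(\mH)]$ of homotopy classes of continuous maps.
\end{corollary}

\begin{proof}
The framed submanifolds of dimension $n<0$ are the pairs $(\emptyset,A)$ with
$A:M\to\Phi_n(\mH)$ continuous. A framed cobordism $(W,B)$ gives a homotopy of
such maps by restricting $B(t,x)$ to $\{0\}\times\mH$. Conversely, a homotopy
$A_t$ gives the framed cobordism with $W=\emptyset$ and
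$B(t,x)(\tau,u)=A_{\omega(t)}(x)u$, where $\omega$ is as above.
\end{proof}

The classification by degrees in index zero, \cite[Theorem 4]{ar20}, is
obtained from Theorem~\ref{main} through a separate computation of $\cob_0(M)$
in \cite[Section 8]{ar20}, which we do not revisit.

\appendix

\section{Deleting zeros and rescaling}
\label{app:proof}

In this appendix we prove Theorem~\ref{thm:proper}. Each of its two assumptions
is used in one of the next two lemmas.

\begin{lemma}[Deleting zeros]
\label{lem:delete}
Let $f:P\to\mH$ be smooth, and let $C\subset P$ be a closed set such that
$Y:=f^{-1}(0)\setminus C$ is closed. Then there is a smooth map $k:P\to\mH$
which vanishes near $C$, has compact differential at every point, and is such
that $f+k$ has no zeros outside $C$.
\end{lemma}

\begin{proof}
Let $(e_j)_{j\geq1}$ be an orthonormal basis of $\mH$ and define the operator
$T$ by $Te_j:=e_{j+1}/j$. It is compact and injective, and its range is
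orthogonal to $e_1$. Moreover, for $c\in\mR$ and $v\in\mH$,
\begin{equation}
\label{eq:T}
v=c\,Tv\quad\Longrightarrow\quad v=0,
\end{equation}
because the coordinates of such a vector satisfy $v_1=0$ and $v_{j+1}=cv_j/j$.

By (F2), applied to the cover $\{P\setminus C,P\setminus Y\}$, there is a
smooth function $\mu:P\to[0,1]$ which vanishes near $C$ and equals $1$ on $Y$.
Set
\[
w:=(\mu^2-\|f\|^2)\,e_1+Tf .
\]
The two summands are orthogonal and $T$ is injective, so $w(p)=0$ implies
$f(p)=0$ and $\mu(p)=0$, and hence $p\in C$. Since $\mu$ vanishes near $C$, we
obtain a smooth map vanishing near $C$ by setting
\[
k:=\frac{\mu}{\|w\|}\,w\quad\text{on }P\setminus C,\qquad
k:=0\quad\text{on }C.
\]
The operator $dw(p)$ is compact, as it differs from $T\circ df(p)$ by an
operator of rank at most one. On $P\setminus C$ the map $k$ is the product of
$w$ and a smooth real function, so $dk(p)$ is compact by the Leibniz rule. On
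$C$ we have $dk=0$.

Suppose that $f(p)+k(p)=0$ for some $p\notin C$. Taking norms gives
$\|f(p)\|=\mu(p)$, and hence $w(p)=Tf(p)$. Then $f(p)=-k(p)$ is a multiple of
$Tf(p)$, so $f(p)=0$ by \eqref{eq:T}. It follows that $w(p)=0$, which
contradicts $p\notin C$.
\end{proof}

\begin{lemma}[Rescaling]
\label{lem:rescale}
Let $g:P\to\mH$ be a Fredholm map, and let $C\subset P$ be a closed set
containing $g^{-1}(0)\cup\partial P$. Assume that $g$ is proper on a closed
neighborhood of $C$. Then there is a smooth function $\lambda:P\to[1,\infty)$,
equal to $1$ near $C$, such that $\lambda g$ is proper.
\end{lemma}

\begin{proof}
By the assumption and by (F3), there is an open cover $\{U_j\}_{j\geq0}$ of $P$
such that $C\subset U_0$, $C\cap U_j=\emptyset$ for $j\geq1$, and $g$ is proper
on each $\overline{U_j}$. Let $\{\phi_j\}$ be a partition of unity as in (F2).
The smooth function
\[
\sigma:=\sum_{j\geq0}j\,\phi_j
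\]
vanishes near $C$, by local finiteness. Since $g$ has no zeros outside $C$, the
function $\lambda:=1+\sigma/\|g\|$, extended by $1$ on $C$, is smooth and
equals $1$ near $C$. It satisfies
\[
\|\lambda g\|=\|g\|+\sigma .
\]

Let $K\subset\mH$ be compact, and let the integer $r\geq0$ be an upper bound
for the norm on $K$. Suppose that $\lambda(p)g(p)\in K$. Then
$\sigma(p)\leq r$, so $\phi_j(p)>0$ for some $j\leq r$, and $p\in U_j$.
Moreover, since $\lambda(p)\geq1$, the point $g(p)$ lies in the compact set
$\widehat K:=\{sy\mid s\in[0,1],\ y\in K\}$. Thus $(\lambda g)^{-1}(K)$ is a
closed subset of the compact set
\[
\bigcup_{j=0}^{r}\ \overline{U_j}\cap g^{-1}(\widehat K).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
By (i), Lemma~\ref{lem:delete} applies. The resulting map $g:=f+k$ is Fredholm
of index $m$ by (F1), equals $f$ near $C$, and has zero set $f^{-1}(0)\cap C$.
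By (ii), it is proper on a closed neighborhood of $C$. Let $\lambda$ be given
by Lemma~\ref{lem:rescale}. Then $F:=\lambda g$ is proper and satisfies (a) and
(b). The operator
\[
dF-\lambda\,df=\lambda\,dk+g\,d\lambda
\]
is compact at every point. This proves (c) and shows that $F$ is Fredholm of
index $m$.
\end{proof}

\section{Comments on the hypotheses}
\label{app:hyp}

The condition on the number of components of $M$ is necessary. If there are
uncountably many, choose a point in each. For any map $f:M\to\mH$, the
separability of $\mH$ yields a sequence of distinct chosen points whose images
converge. This sequence has no accumulation point in $M$, so $f$ is not proper.
Thus $\frp_n[M,\mH]$ is empty, whereas $(\emptyset,A)$ is a framed submanifold
for every constant map $A:M\to\Phi_n(\mH)$.

The finite dimensional analogue of Theorem~\ref{main} is false, see
\cite[Section 4.3]{rot18}. In our proof, infinite dimensionality is needed
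precisely in Lemma~\ref{lem:delete}, where $T$ is injective and not onto. For
$f=\mathrm{id}_{\mH}$, $C=\emptyset$ and $\mu=1$, the map $-k$ of that lemma
sends $\mH$ to the unit sphere and has no fixed point. This is consistent with
Schauder's theorem: although every $dk(p)$ is compact, the image of $k$ is not
relatively compact, because $k(e_j)=e_{j+1}$.

\begin{thebibliography}{AR20b}

\bibitem[AR20a]{ar20}
A.~Abbondandolo and T.~O. Rot,
\emph{On the homotopy classification of proper Fredholm maps into a Hilbert
space}, J. Reine Angew. Math. \textbf{759} (2020), 161--200;
arXiv:1610.07039.

\bibitem[AR20b]{ar20b}
A.~Abbondandolo and T.~O. Rot,
\emph{The homotopy classification of proper Fredholm maps of index one},
arXiv:2005.03936 (2020).

\bibitem[Bes66]{bes66}
C.~Bessaga,
\emph{Every infinite-dimensional Hilbert space is diffeomorphic with its unit
sphere}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.
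\textbf{14} (1966), 27--31.

\bibitem[EE70]{ee70}
J.~Eells and K.~D. Elworthy,
\emph{Open embeddings of certain Banach manifolds},
Ann. of Math. (2) \textbf{91} (1970), 465--485.

\bibitem[ET70]{et70}
K.~D. Elworthy and A.~J. Tromba,
\emph{Differential structures and Fredholm maps on Banach manifolds},
Global Analysis (Proc. Sympos. Pure Math., Vol. XV, Berkeley, Calif., 1968),
Amer. Math. Soc., Providence, R.I., 1970, 45--94.

\bibitem[Kak43]{kak43}
S.~Kakutani,
\emph{Topological properties of the unit sphere of a Hilbert space},
Proc. Imp. Acad. Tokyo \textbf{19} (1943), 269--271.

\bibitem[Kui65]{kui65}
N.~H. Kuiper,
\emph{The homotopy type of the unitary group of Hilbert space},
Topology \textbf{3} (1965), 19--30.

\bibitem[Lan99]{lan99}
S.~Lang,
\emph{Fundamentals of differential geometry},
Graduate Texts in Mathematics 191, Springer, New York, 1999.

\bibitem[Mil65]{mil65}
J.~W. Milnor,
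\emph{Topology from the differentiable viewpoint},
University Press of Virginia, Charlottesville, 1965.

\bibitem[Rot18]{rot18}
T.~O. Rot,
\emph{Homotopy classes of proper maps out of vector bundles},
arXiv:1808.08073 (2018).

\bibitem[RT23]{rt23}
T.~O. Rot and L.~Toussaint,
\emph{Non-linear proper Fredholm maps and the stable homotopy groups of
spheres}, arXiv:2307.08020 (2023).

\bibitem[Sma65]{sma65}
S.~Smale,
\emph{An infinite dimensional version of Sard's theorem},
Amer. J. Math. \textbf{87} (1965), 861--866.

\end{thebibliography}

\end{document}
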